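\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\textbf{The Second Eigenvalue of Random Transfer Operators without a Fourth Moment}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The correlation length of a translation-invariant matrix product state is determined by the two largest eigenvalues of its transfer operator \(T=\frac1d\sum_{s\le d}X_s\otimes\overline{X_s}.\) When the \(n\times n\) matrices \(X_s\) have i.i.d.\ centered entries of variance \(1/n,\) the second eigenvalue is expected to have modulus \(d^{-1/2}.\) Existing results give an upper bound of this order, either for Gaussian entries or for entries with all moments finite and \(d\ge(\log n)^{12}.\) This paper establishes the exact limits
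\[\lambda_1(T)\to1,\qquad \sqrt d\,|\lambda_2(T)|\to1\]
in probability for every fixed \(d\ge2,\) assuming only a second moment with a logarithmic correction. In this generality the operator norm of \(T\) can diverge. Under slightly stronger moment assumptions, \(d\) may grow as a power of \(n.\) The lower bound on \(|\lambda_2(T)|\) comes from a central limit theorem for \(\tr T^m-\lambda_1(T)^m.\)
\end{abstract}

\section{Introduction}

A translation-invariant matrix product state with physical dimension \(d\) and bond dimension \(n\) is specified by matrices \(X_1,\dots,X_d\in\mathbb{C}^{n\times n}.\) Its long-range behavior is encoded in the transfer operator
\begin{equation}\label{defT}
T=\frac1d\sum_{1\le s\le d}X_s\otimes\overline{X_s},
\end{equation}
which is the matrix of the completely positive map \(Y\mapsto\frac1d\sum_sX_sYX_s^*.\) List the eigenvalues of \(T,\) with algebraic multiplicity, so that \(|\lambda_1|\ge|\lambda_2|\ge\dots\ge|\lambda_{n^2}|.\) The ratio \(|\lambda_2/\lambda_1|\) governs both the mixing of this map and the decay of correlations in the state (Fannes et al.~[\ref{fnw}]), and \(1/\log|\lambda_1/\lambda_2|\) is called the correlation length. For random \(X_s\) and large \(n,\) heuristics and simulations point to the universal ratio \(d^{-1/2}\) (see Bruzda et al.~[\ref{bruzda}] for quantum channels and Lóio et al.~[\ref{loio}] for matrix product states).

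The rigorous results on \(\lambda_2\) for these random models are upper bounds. For independent Haar unitaries and fixed \(d,\) Hastings~[\ref{hastings}] obtained \(|\lambda_2|\le(1+o(1))d^{-1/2}\) (see also Timhadjelt~[\ref{timhadjelt}]). For the blocks of a Haar isometry, González-Guillén et al.~[\ref{gjn}] proved a gap when \(d\ge169.\) Lancien and Pérez-García~[\ref{lpg}] studied (\ref{defT}) with Gaussian entries, showed \(|\lambda_2/\lambda_1|\le Cd^{-1/2}\) for a universal constant \(C,\) and suggested that properties of this kind should extend to other well-behaved distributions. Lancien and Youssef~[\ref{ly}] bounded the second singular value by \(Cd^{-1/2}\) for independent entries with a variance profile, provided all their moments are finite with controlled growth and \(d\ge(\log n)^{12}.\) These works leave open the limit of \(|\lambda_2|\) for i.i.d.\ entries, even Gaussian ones, and the existence of a gap for general entries when \(d\) is fixed.

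The case of a single i.i.d.\ matrix indicates how few moments should be needed. Its normalized spectral radius tends to one: this was proved by Geman~[\ref{geman}] and Bai and Yin~[\ref{baiyin}] under at least four moments, by Bordenave et al.~[\ref{bcct}] for symmetric entries with \(2+\varepsilon\) moments, and by Bordenave et al.~[\ref{bcg}] under finite variance. The main result of this paper answers both questions above under an assumption that comes within a logarithmic factor of finite variance.

\begin{theorem}\label{thm1}
Let \(\xi\) be a complex random variable with \(\E[\xi]=0,\) \(\E[|\xi|^2]=1,\) let \(d=d_n\ge2,\) and let the entries of \(X_1,\dots,X_d\) be independent copies of \(\xi/\sqrt n.\) Suppose that one of the following holds:

\((a)\) \(d\) is bounded and \(\E[|\xi|^2\log^{1201}(2+|\xi|)]<\infty;\)

\((b)\) for some \(\varepsilon>0,\) \(\E[|\xi|^{2+\varepsilon}]<\infty\) and \(d\le n^{\varepsilon\min(\varepsilon,1)/200}.\)

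\noindent Then, as \(n\to\infty,\)
\[\lambda_1\xrightarrow{p}1,\qquad\sqrt d\,|\lambda_2|\xrightarrow{p}1.\]
In particular, for fixed \(d\) the correlation length converges in probability to \(2/\log d.\)
\end{theorem}

The state on a ring of \(m\) sites has coordinates \(d^{-m/2}\tr(X_{s_1}\cdots X_{s_m}),\) so its squared norm is \(\tr T^m.\) The next result describes the correction to its leading term.

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem~\ref{thm1}, let \(m=m_n\le\log^2n\) be odd with \(m\to\infty,\) and set \(\sigma_m^2=md^{-m}(1+|\E[\xi^2]|^{2m}).\) Then
\[\frac{\tr T^m-\lambda_1^m}{\sigma_m}\Rightarrow N(0,1).\]
\end{theorem}

Three comments clarify the scope of these theorems and the method behind them. First, \(\xi\) need not be symmetric or have a density. If all its moments are finite, then \((b)\) allows any polynomially bounded \(d,\) and hence the whole range \(2\le d\le n^2.\) The numerical exponents have not been optimized. Finite variance alone is not covered, because the argument uses the logarithmic factor in \((a)\) to absorb a combinatorial cost.

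Second, in the heavy-tailed range the gap cannot be detected by singular values, nor by the determinantal method available for one matrix. If \(d\) is fixed and \(t^4\Prob(|\xi|>t)\to\infty,\) then the largest entry of the \(X_s\) diverges in probability, and so does \(\|T-\E[T]\|,\) since \(\frac1d\sum_s|X_s(i,j)|^2\) is an entry of \(T.\) The proof in [\ref{bcg}] rests on the characteristic polynomial being affine in each random variable. In \(T,\) each variable occurs in \(n^2\) entries, and this structure is lost.

Third, the proof is a second moment computation for powers of \(T-\E[T],\) which expand over pairs of walks reading the same word in \(\{1,\dots,d\}.\) After centering, every letter is tied to another letter, up to a rare exception, and this produces the factor \(d^{-1/2}.\) Walks with large products of entries must be discarded. Truncating such products rather than single entries is an idea of [\ref{bcct}]. Here the truncation is attached to each pair of walks and involves only its repeated edges, so that centering survives without symmetry. This device is similar to the restriction to tangle-free paths in Bordenave~[\ref{bordenave}]. A decomposition of integer flows (Lemma~\ref{weightlemma}) then shows that the self-intersections of the walks pay for all the large entries they revisit. The return to \(T\) uses the determinant identity for finite-rank perturbations, as in Tao~[\ref{tao}], and the difference between traces of powers before and after the perturbation. Diaconu~[\ref{diaconu}] used such differences to isolate outliers of heavy-tailed Wigner matrices; as \(T\) is not Hermitian, a contour integral here takes the place of Weyl's inequalities.

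Subsections~\ref{event} and \ref{decomp} introduce the truncation and state the two propositions on which the theorems depend. Section~\ref{sec2} proves these propositions, and section~\ref{sec3} deduces the theorems from them. An event holds \textit{with high probability} if its probability tends to one. The letter \(C\) denotes absolute constants, and \(n\) is always assumed large enough.

\subsection{A High Probability Event}\label{event}

Let \(\eta(t)=\E[|\xi|^2\one_{|\xi|>t}]\) and \(\eta_*=\eta(n^{1/10}).\) Hypotheses \((a)\) and \((b)\) are used only to find \(b=b_n\in[1,n^{1/10}]\) with
\begin{equation}\label{tail}
\omega:=2\sqrt d\,\eta(b)\to0,\qquad d^3b^6(\log n)^{1200}\eta_*\to0.
\end{equation}
Under \((a),\) \(\eta(t)=o(\log^{-1201}t),\) and \(b=(\log n)^{1/6}\) works. Under \((b),\) \(\eta(t)=O(t^{-\varepsilon}),\) and \(b=n^{\min(\varepsilon,1)/200}\) works, because then \(\sqrt d\le b^{\varepsilon/2}\) and \(d^3b^6\le n^{9\varepsilon/200}.\) Assume \(\omega\le\frac12\) from now on, and set
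\[K=\lfloor\log^4n\rfloor,\qquad L=K^{50},\qquad\tau=b/\sqrt n.\]

Regard a triple \(e=(s,i,j)\) as a directed edge from \(i\) to \(j\) with \textit{color} \(s.\) Write
\[x_e=X_s(i,j)=\xi_e/\sqrt n,\qquad y_e=\max(|x_e|,\tau).\]
A \textit{simple path} with \(\ell\ge1\) edges has \(\ell+1\) distinct vertices, and a \textit{simple cycle} with \(\ell\ge1\) edges has \(\ell\) distinct vertices (loops are cycles of length one). Both are directed. Call them \textit{tame} for the weights \(y\) if
\begin{equation}\label{tame}
\prod_ey_e\le\sqrt n\,L^{-\ell}\quad\text{(paths)},\qquad\prod_ey_e\le L^{-\ell}\quad\text{(cycles)}.
\end{equation}
Let \(\G\) be the event that all simple paths and simple cycles are tame for \(y.\)

\begin{lemma}\label{tamelemma}
\(\G\) holds with high probability.
\end{lemma}

\begin{proof}
Since \(\Prob(\max_e|\xi_e|>n)\le d\eta(n)\le d\eta_*\to0,\) it is enough to work on the event \(\max_e|\xi_e|\le n.\) Put \(\zeta_e=ny_e^2=\max(|\xi_e|^2,b^2),\) and call \(e\) large if \(|\xi_e|>n^{1/10}.\) Then \(\E[\zeta_e]\le2b^2\) and \(\E[\zeta_e\one_{e\text{ large}}]=\eta_*.\)

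Fix a simple path or cycle with \(\ell\) edges, and let \(\iota=1\) for a path and \(\iota=0\) for a cycle. If it is not tame, then \(\prod\zeta_e>n^{\ell+\iota}L^{-2\ell}.\) This forces at least \(\ell/3\) of its edges to be large, since otherwise \(\prod\zeta_e\le n^{2\ell/3+\ell/5}\le n^\ell L^{-2\ell}.\) Markov's inequality and a union bound over the positions of \(\lceil\ell/3\rceil\) large edges bound the probability of this event by
\[n^{-\ell-\iota}L^{2\ell}\cdot2^\ell\eta_*^{\ell/3}(2b^2)^\ell.\]
There are at most \(n^{\ell+\iota}d^\ell\) such paths or cycles. The total is therefore at most \(2\sum_{\ell\ge1}(4db^2L^2\eta_*^{1/3})^\ell,\) which tends to zero by (\ref{tail}).
\end{proof}

\subsection{A Matrix Decomposition}\label{decomp}

Let \(\psi\in\mathbb{C}^n\otimes\mathbb{C}^n\) be the unit vector with coordinates \(\psi_{(i,j)}=n^{-1/2}\one_{i=j}.\) Then \(\E[T]=\psi\psi^*.\) Write
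\[T=\psi\psi^*+Z,\qquad g_m=\psi^*Z^m\psi.\]

A \textit{double walk} \(\gamma\) of length \(m\) consists of vertices \(i_0,\dots,i_m,\) \(j_0,\dots,j_m\) and colors \(s_1,\dots,s_m.\) Its two \textit{strands} are the walks with edges \(e_t=(s_t,i_{t-1},i_t)\) and \(e'_t=(s_t,j_{t-1},j_t),\) and its \(t\)-th \textit{step} is the pair \((e_t,e'_t).\) A step is \textit{diagonal} if \(e_t=e'_t.\) As part of the data of \(\gamma,\) every diagonal step is labeled \textit{light} or \textit{heavy}. A non-diagonal step \((e,e')\) has weight \(x_e\overline{x_{e'}}.\) Light and heavy steps on the edge \(e\) have the respective weights
\[u_e=\frac{|\xi_e|^2\one_{|\xi_e|\le b}-(1-\eta(b))}{n},\qquad v_e=\frac{|\xi_e|^2\one_{|\xi_e|>b}-\eta(b)}{n}.\]
Let \(w(\gamma)\) be the product of the weights of the steps. Because \(u_e+v_e=|x_e|^2-\frac1n,\)
\begin{equation}\label{expansion}
(Z^m)_{(i_0,j_0),(i_m,j_m)}=d^{-m}\sum_\gamma w(\gamma),
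\end{equation}
where the sum is over the double walks with these endpoints. Call \(\gamma\) \textit{closed} if \((i_0,j_0)=(i_m,j_m),\) and \textit{simple} if its strands are vertex-disjoint simple cycles. Set
\[S_m=d^{-m}\sum_{\gamma\text{ simple}}w(\gamma).\]

\begin{proposition}\label{prop1}
For \(1\le m\le K,\)
\begin{align}
\E[\one_\G\|Z^m\|_{HS}^2]&\le CK^{24}n^2d^{-m},\label{hs}\\
\E[\one_\G|g_m|^2]&\le d^{-m}(\omega^{2m}+CK^{-8}),\label{gm}
\end{align}
and, if \(m\) is odd,
\begin{equation}\label{tracebound}
\E[\one_\G|\tr Z^m-S_m|^2]\le d^{-m}\big((\omega^m+md^{-m/6})^2+CK^{-8}\big).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop2}
For \(m\) and \(\sigma_m\) as in Theorem~\ref{thm2}, \(S_m/\sigma_m\Rightarrow N(0,1).\)
\end{proposition}

\section{Moments of Double Walks}\label{sec2}

Both propositions reduce to sums over families of closed walks in which no edge appears exactly once. A single parameter \(D\) measures how far such a family is from being a union of doubly covered cycles. The argument has four parts:
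\begin{itemize}
\item \ref{patterns} counts the families with a given \(D;\)
\item \ref{weights} bounds their expectations after truncation;
\item \ref{second} combines these two bounds to prove Proposition~\ref{prop1};
\item \ref{clt} proves Proposition~\ref{prop2}.
\end{itemize}

\subsection{Systems and Patterns}\label{patterns}

A \textit{system} is an ordered family of \(2r\) closed walks (strands) of a common length, in a directed multigraph, such that every edge that is used is traversed at least twice in total. Let \(N\) be the total number of traversals, \(V\) and \(E\) the numbers of distinct vertices and edges used, and \(M_e\ge2\) the number of traversals of \(e.\) Define
\[\Delta=\sum_e(M_e-2)=N-2E,\qquad D=\frac N2-V=E-V+\frac\Delta2.\]
Every vertex has an outgoing edge, so \(E\ge V.\) Hence \(D\) is a non-negative integer and \(\Delta\le2D.\)

Each of the \(N\) positions in the strands carries an edge, and it \textit{visits} the tail of that edge. The \textit{pattern} of the system records which positions visit the same vertex and which carry the same edge. It does not record vertex labels or colors. As usual in the moment method (e.g., Sinai and Soshnikov~[\ref{sinaisosh}]), patterns are counted through their self-intersections.

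\begin{lemma}\label{countlemma}
For fixed \(r,N,D,\) there are at most \(N^{18D+12r}\) patterns. If \(D=0,\) then the edges used form vertex-disjoint simple cycles, and each is traversed exactly twice.
\end{lemma}

\begin{proof}
Every vertex is visited at least twice, and the numbers of visits in excess of two add up to \(2D.\) A vertex visited exactly twice has a single incoming edge and a single outgoing edge, each with \(M_e=2.\) This proves the second claim.

Call a vertex \textit{special} if it is visited at least three times or is the initial vertex of a strand. At most \(6D+4r\) positions visit special vertices. Cut the strands at these positions into \textit{segments}. At a non-special vertex, the continuation of a strand is forced both forward and backward. Consequently, no segment repeats an edge or a non-special vertex, and two segments that share an edge or a non-special vertex coincide. The pattern is therefore determined by three pieces of data: the set of positions visiting special vertices, which of these positions visit the same vertex, and which segments coincide. Each can be chosen in at most \(N^{6D+4r}\) ways.
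\end{proof}

\subsection{Truncated Weights}\label{weights}

Call an edge \textit{free} in a double walk \(\gamma\) if \(\gamma\) traverses it exactly twice, both times within one light step. Let \(y^\gamma_e=\tau\) if \(e\) is free in \(\gamma,\) and \(y^\gamma_e=y_e\) otherwise. Define \(\chi_\gamma\) as the indicator of the following event: all simple paths and simple cycles made of edges that \(\gamma\) traverses at least twice are tame for \(y^\gamma.\) This indicator has three properties.

\((i)\) \(\chi_\gamma=1\) on \(\G,\) since \(y^\gamma\le y.\)

\((ii)\) \(\chi_\gamma\) depends only on the variables \(\xi_e\) for which \(e\) is traversed at least twice by \(\gamma\) and is not free in \(\gamma.\)

\((iii)\) \(w(\gamma)\chi_\gamma\) is square integrable. Indeed, the variables in \((ii)\) are bounded when \(\chi_\gamma=1,\) the weights \(u_e\) are bounded, and every other variable appears at most once in \(w(\gamma).\)

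Insert these indicators in (\ref{expansion}) using \((i),\) drop \(\one_\G,\) and expand the square. Each of the quantities
\[n^{-2}\E[\one_\G\|Z^m\|^2_{HS}],\qquad\E[\one_\G|g_m|^2],\qquad\E[\one_\G|\tr Z^m-S_m|^2]\]
is then at most
\begin{equation}\label{pairsum}
d^{-2m}\sum_{\gamma,\gamma'}|W(\gamma,\gamma')|,\qquad W(\gamma,\gamma')=n^{-a}\,\E\big[w(\gamma)\chi_\gamma\overline{w(\gamma')}\chi_{\gamma'}\big].
\end{equation}
The range of summation and the value of \(a\) are listed below for the three cases, in the same order. In each case the four strands are closed up with \(a\) \textit{auxiliary} edges. These are regarded as distinct from each other and from all the original edges, whatever their endpoints.
\begin{enumerate}
\item[(I)] The double walks \(\gamma,\gamma'\) have the same initial pair and the same final pair, and \(a=2.\) Append an auxiliary edge from \(i_m\) to \(i_0\) to both first strands, and another from \(j_m\) to \(j_0\) to both second strands.
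\item[(II)] Each of \(\gamma,\gamma'\) has \(i_0=j_0\) and \(i_m=j_m,\) and \(a=2.\) Append an auxiliary edge from \(i_m\) to \(i_0\) to both strands of \(\gamma,\) and close \(\gamma'\) in the same way with a second auxiliary edge.
\item[(III)] Both \(\gamma\) and \(\gamma'\) are closed and not simple, and \(a=0.\)
\end{enumerate}
Every auxiliary edge is traversed exactly twice. The word \textit{step} continues to refer to the \(2m\) original steps only.

Suppose the pair traverses some edge only once, or exactly twice within one light step. By \((ii),\) the corresponding factor \(x_e,\) \(\overline{x_e}\) or \(u_e\) is independent of all the other factors in \(W.\) It is centered, so \(W=0.\) Discard such pairs. Each remaining pair is a system with \(r=2\) and \(N\le4(m+1)\le8K.\) Call a step \textit{isolated} if it is diagonal and its edge has \(M_e=2,\) and let \(h\) be the number of isolated steps. This number depends only on the pattern, and all isolated steps are heavy.

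\begin{lemma}\label{weightlemma}
Every remaining pair satisfies \(|W(\gamma,\gamma')|\le n^{-V}(2\eta(b))^h(4/L)^D.\)
\end{lemma}

\begin{proof}
\underline{Step 1.} Reserve two traversals of each edge. If both double walks use the edge, reserve one traversal from each; otherwise, reserve two from the one that uses it. Let \(c_e\) and \(c'_e\) count the reserved traversals of \(e\) in \(\gamma\) and \(\gamma',\) and let \(f_e\) and \(f'_e\) count the unreserved ones. Then \(c_e+c'_e=2\) and \(\sum_e(f_e+f'_e)=\Delta.\) If \(f_e>0,\) then \(e\) is not auxiliary and \(\gamma\) traverses it at least twice. The same holds for \(f'\) and \(\gamma'.\)

Share the modulus of the weight of each step between its two traversals. They receive \(|x_e|\) and \(|x_{e'}|\) in a non-diagonal step, \(|u_e|^{1/2}\) each in a light step, and \(|v_e|^{1/2}\) each in a heavy step. With \(\hat x_e=\max(|x_e|,n^{-1/2})\le y_e,\)
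\[|u_e|\le\min(\hat x_e,\tau)^2,\qquad|v_e|\le\hat x_e^2.\]
So the factor received by a traversal of \(e\) in \(\gamma\) is at most \(\hat x_e,\) and also at most \(y_e^\gamma.\) It follows that
\begin{equation}\label{split}
|w(\gamma)w(\gamma')|\le\prod_eB_e\cdot\prod_e(y^\gamma_e)^{f_e}\cdot\prod_e(y_e^{\gamma'})^{f'_e},
\end{equation}
where the products are over the non-auxiliary edges, and
\[B_e=\begin{cases}|v_e|,&e\text{ is the edge of an isolated step},\\|x_e|^2,&e\text{ is any other edge with }M_e=2,\\\hat x_e^2,&M_e\ge3.\end{cases}\]
The \(B_e\) are independent, with means at most \(2\eta(b)/n,\) \(1/n,\) and \(2/n\) in the three cases. At most \(\Delta\le2D\) edges have \(M_e\ge3,\) and \(E\) includes the \(a\) auxiliary edges. Hence
\begin{equation}\label{base}
n^{-a}\,\E\Big[\prod_eB_e\Big]\le n^{-E}(2\eta(b))^h4^D.
\end{equation}

\underline{Step 2.} For a vertex \(i,\) let \(f_{out}(i)\) and \(f_{in}(i)\) be the sums of \(f\) over the edges leaving and entering \(i,\) and define \(c_{out},c_{in}\) likewise. Put
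\[P=\sum_i(f_{out}(i)-f_{in}(i))_+=\sum_i(f_{in}(i)-f_{out}(i))_+.\]
Then \(f\) is a sum of indicators of simple cycles and of exactly \(P\) simple paths. To see this, subtract simple cycles from \(f\) until its support is acyclic, which leaves \(P\) unchanged. Then repeatedly subtract a path running from a vertex with \(f_{out}>f_{in}\) to a vertex with \(f_{out}=0.\) Each such subtraction lowers \(P\) by one, and an acyclic \(f\) with \(P=0\) vanishes.

Define \(P'\) from \(f'\) in the same way. When \(\chi_\gamma\chi_{\gamma'}=1,\) all the paths and cycles in these two decompositions are tame for the respective weights. Their lengths add up to \(\Delta,\) so (\ref{tame}) gives
\begin{equation}\label{extra}
\chi_\gamma\chi_{\gamma'}\prod_e(y^\gamma_e)^{f_e}\prod_e(y^{\gamma'}_e)^{f'_e}\le n^{(P+P')/2}L^{-\Delta}.
\end{equation}

\underline{Step 3.} The numbers of paths satisfy
\begin{equation}\label{pathcount}
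P+P'\le\min\big(\Delta,\,2(E-V)\big).
\end{equation}
The first bound holds because every path has at least one edge. For the second, note that the strands of \(\gamma\) are closed, so \(f+c\) has equal inflow and outflow at each vertex. Thus
\[P=\sum_i(c_{out}(i)-c_{in}(i))_+,\]
where only the vertices visited by \(\gamma\) contribute. For such a vertex, let \(\kappa(i)=1\) if \(\gamma'\) also visits it, and \(\kappa(i)=2\) otherwise. In the latter case every edge of \(\gamma\) at \(i\) has \(c_e=2.\) In both cases, therefore, \(c_{in}(i)\ge\kappa(i)\) and \(c_{out}(i)\ge\kappa(i),\) whence
\[(c_{out}(i)-c_{in}(i))_+\le c_{out}(i)-\kappa(i).\]
Sum this over the vertices of \(\gamma,\) and add the analogous sum for \(\gamma'.\) The outflows add up to \(2E,\) and every vertex has a total of \(2\) subtracted. This proves (\ref{pathcount}).

\underline{Step 4.} By (\ref{split}), (\ref{base}), and (\ref{extra}),
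\[|W(\gamma,\gamma')|\le n^{-V}(2\eta(b))^h4^D\,n^{-k}L^{-\Delta},\qquad k=E-V-\frac{P+P'}2.\]
By (\ref{pathcount}), \(k\ge0\) and \(k\ge E-V-\Delta/2.\) Since \(1\le L\le n,\) it follows that \(n^{-k}L^{-\Delta}\le L^{-k-\Delta}\le L^{-D}.\)
\end{proof}

\subsection{Second Moments}\label{second}

This subsection proves Proposition~\ref{prop1}. Fix a pattern with parameters \(D\) and \(h.\) A pair \((\gamma,\gamma')\) with this pattern is determined by its vertex labels, the colors of its \(2m\) steps, and the labels light or heavy of its non-isolated diagonal steps.

There are at most \(n^V\) choices of vertex labels. The edges with \(M_e\ge3\) account for at most \(3\Delta\le6D\) traversals, so there are at most \(3D\) non-isolated diagonal steps and at most \(8^D\) ways to label them.

For the colors, join two steps whenever they share an edge. Joined steps must have the same color. Every step that is not isolated is joined to another step: if it is non-diagonal, each of its two distinct edges occurs again elsewhere, and if it is diagonal, its edge has \(M_e\ge3.\) The resulting graph on the steps thus has at most \(h+(2m-h)/2\) components, which leaves at most \(d^{m+h/2}\) colorings. By Lemma~\ref{weightlemma} and the definition of \(\omega,\) one pattern contributes to (\ref{pairsum}) at most
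\begin{equation}\label{perpattern}
d^{-m}\omega^h(32/L)^D.
\end{equation}
By Lemma~\ref{countlemma}, in each of the cases (I)--(III) the patterns with \(D\ge1\) contribute at most
\[d^{-m}\sum_{D\ge1}(8K)^{18D+24}(32/K^{50})^D\le CK^{-8}d^{-m}.\]

It remains to treat \(D=0,\) where the system consists of disjoint, doubly covered cycles.

In case (I), there are at most \((8K)^{24}\) such patterns, and (\ref{perpattern}) gives (\ref{hs}).

In case (II), the two strands of \(\gamma\) traverse the same auxiliary edge at the same moment. Every vertex has a single outgoing edge, so these strands coincide. They form a simple cycle, since they pass through the auxiliary edge only once. The same is true of \(\gamma',\) on a disjoint cycle. There is thus a single pattern, it has \(h=2m,\) and (\ref{perpattern}) gives (\ref{gm}).

In case (III), let \(m\) be odd. A strand cannot wind twice around a cycle, so there are two disjoint cycles of length \(m,\) each carrying two strands. As \(\gamma\) is not simple, its two strands lie on the same cycle and differ by a rotation \(t\in\mathbb{Z}/m\mathbb{Z}.\) Similarly, \(\gamma'\) lies on the other cycle with a rotation \(t',\) and \((t,t')\) determines the pattern. If \(t=0,\) then \(\gamma\) has \(d^m\) colorings and \(m\) isolated steps. If \(t\ne0,\) then it has no diagonal step, and its sequence of colors is invariant under a non-trivial rotation. Because \(m\) is odd, this leaves at most \(d^{m/3}\) colorings. By Lemma~\ref{weightlemma}, the total contribution is at most
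\[d^{-2m}\big(d^m(2\eta(b))^m+md^{m/3}\big)^2=d^{-m}(\omega^m+md^{-m/6})^2,\]
which gives (\ref{tracebound}). \qed

\subsection{Gaussian Fluctuations}\label{clt}

This subsection proves Proposition~\ref{prop2}. Let
\[\tilde\xi=\xi\one_{|\xi|\le n^{1/10}}-\E[\xi\one_{|\xi|\le n^{1/10}}],\]
so that \(|\tilde\xi|\le2n^{1/10},\) \(\E[|\tilde\xi|^2]\le1,\) and \(\E[|\xi-\tilde\xi|^2]\le\eta_*.\) Define \(\tilde w\) and \(\tilde S_m\) by truncating every \(\xi_e\) in this way. Exchanging the two strands conjugates the weight, so \(S_m\) and \(\tilde S_m\) are real.

For simple \(\gamma,\) the weight is a product of \(2m\) independent centered factors, and telescoping gives \(\E[|w(\gamma)-\tilde w(\gamma)|^2]\le4m^2\eta_*n^{-2m}.\) These differences are orthogonal for double walks with different edge sets. There are at most \(n^{2m}d^m\) simple double walks, and at most \(2m^2\) of them have a given edge set. Hence
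\[\E[|S_m-\tilde S_m|^2]\le8m^4\eta_*d^{-m}=o(d^{-m}).\]
As \(\sigma_m^2\ge md^{-m},\) it suffices to show that the moments of \(\tilde S_m/\sigma_m\) converge to those of \(N(0,1).\)

Fix \(r\ge1,\) and expand
\[\E[\tilde S_m^r]=d^{-rm}\sum_{\gamma_1,\dots,\gamma_r\text{ simple}}\E[\tilde w(\gamma_1)\cdots\tilde w(\gamma_r)].\]
A term vanishes unless the \(2r\) strands form a system, and in that case its modulus is at most
\[n^{-E}(2n^{-2/5})^\Delta\le n^{-V}n^{-D/2}.\]
No step is diagonal, so the argument of subsection~\ref{second} leaves at most \(d^{rm/2}\) colorings for each pattern. By Lemma~\ref{countlemma}, the patterns with \(D\ge1\) contribute at most
\[d^{-rm/2}\sum_{D\ge1}(2rm)^{18D+12r}n^{-D/2}=o(d^{-rm/2}).\]

When \(D=0,\) the strands are matched in pairs. Matched strands are rotations of one another, and different pairs are vertex-disjoint. The two strands of one \(\gamma_k\) are never matched, since \(\gamma_k\) is simple. Join \(k\) and \(l\) if a strand of \(\gamma_k\) is matched with a strand of \(\gamma_l.\) Each component of this graph on \(\{1,\dots,r\}\) has at least two elements. It admits at most \(d^m\) colorings, because the color sequences of its members are prescribed rotations of a single sequence.

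If some component has three or more elements, then there are at most \(d^{(r-1)m/2}\) colorings. The same bound holds if a component has two elements and its two pairs of strands are matched with different rotations: its color sequence is then periodic, and has at most \(d^{m/3}\) values. Since \(m\to\infty,\) these two kinds of patterns contribute at most
\[(2rm)^{12r}d^{-m/2}d^{-rm/2}=o(d^{-rm/2}).\]

No pattern is left when \(r\) is odd. When \(r\) is even, a remaining pattern is specified by one of the \((r-1)!!\) pairings of \(\gamma_1,\dots,\gamma_r,\) together with one of \(m\) rotations and one of two matchings of the strands for each pair. It has \(d^{rm/2}\) colorings and \((1+o(1))n^{rm}\) vertex labelings. A pair contributes the factor \(n^{-2m}(\E[|\tilde\xi|^2])^{2m}\) if first strands are matched with second strands, and \(n^{-2m}|\E[\tilde\xi^2]|^{2m}\) otherwise. Finally,
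\[(\E[|\tilde\xi|^2])^{2m}+|\E[\tilde\xi^2]|^{2m}=1+|\E[\xi^2]|^{2m}+O(m\sqrt{\eta_*}),\]
and \(m\sqrt{\eta_*}\to0.\) Therefore \(\E[\tilde S_m^r]/\sigma_m^r\) tends to \((r-1)!!\) for even \(r\) and to \(0\) for odd \(r.\) \qed

\section{The Two Largest Eigenvalues of \(T\)}\label{sec3}

The estimates on \(Z\) are now transferred to \(T.\) Subsection~\ref{upper} locates \(\lambda_1\) and bounds \(|\lambda_2|\) from above, subsection~\ref{difference} proves Theorem~\ref{thm2}, and subsection~\ref{lower} completes Theorem~\ref{thm1}. Throughout,
\[R=\sqrt d\,\exp(-1/\log^2n)\ge\frac43.\]

\subsection{The Upper Bound}\label{upper}

By Lemma~\ref{tamelemma}, (\ref{hs}), and Markov's inequality, with high probability \(\|Z^m\|\le n^2d^{-m/2}\) for all \(1\le m\le K.\) On this event, submultiplicativity gives, for every \(m\ge1,\)
\begin{equation}\label{allpowers}
R^m\|Z^m\|\le n^{2+2m/K}\exp\Big(-\frac m{\log^2n}\Big)\le n^2\exp\Big(-\frac m{2\log^2n}\Big).
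\end{equation}
In particular, the spectral radius of \(Z\) is less than \(1/R.\) Moreover,
\begin{equation}\label{beta}
\beta:=\sum_{m\ge1}m|g_m|R^m\xrightarrow{p}0.
\end{equation}
Indeed, by (\ref{allpowers}) and \(|g_m|\le\|Z^m\|,\) the terms with \(m>K\) add up to \(o(1).\) By (\ref{gm}),
\[\E\Big[\one_\G\sum_{m\le K}m|g_m|R^m\Big]\le\sum_{m\le K}m(\omega^m+CK^{-4})\le C(\omega+K^{-2})\to0.\]

Work from now on with the high probability event that (\ref{allpowers}) holds and \(\beta\le\frac1{32}.\) The function \(q(z)=\sum_{m\ge1}g_mz^m\) is analytic in a neighborhood of the disk \(|z|\le R,\) and on this disk \(|q(z)|\le\beta\) and \(|zq'(z)|\le\beta.\) As \(T-Z=\psi\psi^*,\)
\begin{equation}\label{det}
\frac{\det(I-zT)}{\det(I-zZ)}=1-z\psi^*(I-zZ)^{-1}\psi=1-z-zq(z).
\end{equation}
On the circle \(|z|=R,\) \(|1-z|\ge R/4>|zq(z)|.\) By Rouché's theorem, (\ref{det}) has exactly one zero \(z_0\) in the closed disk, counted with multiplicity, and \(1/z_0=1+q(z_0).\) So \(T\) has exactly one eigenvalue of modulus at least \(1/R,\) and
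\begin{equation}\label{upperbound}
|\lambda_1-1|\le\beta,\qquad\sqrt d\,|\lambda_2|<\exp(1/\log^2n).
\end{equation}

\subsection{A Difference of Traces}\label{difference}

On the same event, remove the zero of (\ref{det}) by setting
\[F(z)=\frac{\det(I-zT)}{(1-\lambda_1z)\det(I-zZ)}=1+\frac{z(\lambda_1-1-q(z))}{1-\lambda_1z}.\]
The first expression shows that \(F\) is analytic and has no zeros in a neighborhood of the disk \(|z|\le R,\) and that
\[\frac{zF'(z)}{F(z)}=-\sum_{m\ge1}\big(\tr T^m-\lambda_1^m-\tr Z^m\big)z^m.\]
On the circle \(|z|=R,\) \(|1-\lambda_1z|\ge(1-\beta)R-1\ge R/8.\) The second expression then gives \(|F(z)-1|\le16\beta\le\frac12\) and
\[|zF'(z)|=\Big|\frac{z(\lambda_1-1-q(z))}{(1-\lambda_1z)^2}-\frac{z^2q'(z)}{1-\lambda_1z}\Big|\le C\beta.\]
Since \(R^{-m}\le e\,d^{-m/2}\) for \(m\le\log^2n,\) Cauchy's estimate yields
\begin{equation}\label{tracediff}
|\tr T^m-\lambda_1^m-\tr Z^m|\le C\beta d^{-m/2},\qquad m\le\log^2n.
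\end{equation}

Now let \(m\) be as in Theorem~\ref{thm2}. By (\ref{tracebound}) and Lemma~\ref{tamelemma}, \(d^{m/2}(\tr Z^m-S_m)\xrightarrow{p}0.\) Together with (\ref{beta}) and (\ref{tracediff}), this gives
\[d^{m/2}(\tr T^m-\lambda_1^m-S_m)\xrightarrow{p}0.\]
Because \(\sigma_m\ge d^{-m/2},\) Theorem~\ref{thm2} follows from Proposition~\ref{prop2}. \qed

\subsection{The Lower Bound}\label{lower}

Choose an odd \(m\in[\frac12\log^2n,\log^2n].\) The limit law in Theorem~\ref{thm2} has no atom at zero, and \(d^{m/2}\sigma_m\ge\sqrt m\to\infty.\) Hence, with high probability,
\[d^{-m/2}\le|\tr T^m-\lambda_1^m|=\Big|\sum_{i\ge2}\lambda_i^m\Big|\le n^2|\lambda_2|^m.\]
Taking \(m\)-th roots and using (\ref{upperbound}) shows that, with high probability,
\[\exp(-4/\log n)\le\sqrt d\,|\lambda_2|\le\exp(1/\log^2n).\]
Since (\ref{beta}) and (\ref{upperbound}) also give \(\lambda_1\xrightarrow{p}1,\) Theorem~\ref{thm1} is proved. \qed

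\section*{References}

\begin{enumerate}

\item\label{baiyin} Z. D. Bai and Y. Q. Yin, \textit{Limiting behavior of the norm of products of random matrices and two problems of Geman--Hwang}, Probab. Theory Related Fields, Vol. 73, 555--569, 1986.

\item\label{bordenave} C. Bordenave, \textit{A new proof of Friedman's second eigenvalue theorem and its extension to random lifts}, Ann. Sci. Éc. Norm. Supér., Vol. 53, 1393--1439, 2020.

\item\label{bcct} C. Bordenave, P. Caputo, D. Chafaï, and K. Tikhomirov, \textit{On the spectral radius of a random matrix: an upper bound without fourth moment}, Ann. Probab., Vol. 46, 2268--2286, 2018.

\item\label{bcg} C. Bordenave, D. Chafaï, and D. García-Zelada, \textit{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, Probab. Theory Related Fields, Vol. 182, 1163--1181, 2022.

\item\label{bruzda} W. Bruzda, M. Smaczyński, V. Cappellini, H.-J. Sommers, and K. Życzkowski, \textit{Universality of spectra for interacting quantum chaotic systems}, Phys. Rev. E, Vol. 81, 066209, 2010.

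\item\label{diaconu} S. Diaconu, \textit{More limiting distributions for eigenvalues of Wigner matrices}, Ann. Probab., Vol. 51, 774--804, 2023.

\item\label{fnw} M. Fannes, B. Nachtergaele, and R. F. Werner, \textit{Finitely correlated states on quantum spin chains}, Comm. Math. Phys., Vol. 144, 443--490, 1992.

\item\label{geman} S. Geman, \textit{The spectral radius of large random matrices}, Ann. Probab., Vol. 14, 1318--1328, 1986.

\item\label{gjn} C. E. González-Guillén, M. Junge, and I. Nechita, \textit{On the spectral gap of random quantum channels}, arXiv:1811.08847, 2018.

\item\label{hastings} M. B. Hastings, \textit{Random unitaries give quantum expanders}, Phys. Rev. A, Vol. 76, 032315, 2007.

\item\label{lpg} C. Lancien and D. Pérez-García, \textit{Correlation length in random MPS and PEPS}, Ann. Henri Poincaré, Vol. 23, 141--222, 2022.

\item\label{ly} C. Lancien and P. Youssef, \textit{A note on quantum expanders}, arXiv:2302.07772, 2023.

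\item\label{loio} H. Lóio, G. Cecile, S. Gopalakrishnan, G. Lami, and J. De Nardis, \textit{Correlations, spectra and entanglement transitions in ensembles of matrix product states}, arXiv:2412.14261, 2024.

\item\label{sinaisosh} Ya. Sinai and A. Soshnikov, \textit{Central limit theorem for traces of large random symmetric matrices with independent matrix elements}, Bol. Soc. Brasil. Mat., Vol. 29, 1--24, 1998.

\item\label{tao} T. Tao, \textit{Outliers in the spectrum of iid matrices with bounded rank perturbations}, Probab. Theory Related Fields, Vol. 155, 231--263, 2013.

\item\label{timhadjelt} S. Timhadjelt, \textit{Non-Hermitian expander obtained with Haar distributed unitaries}, arXiv:2406.10029, 2024.

\end{enumerate}

\end{document}
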